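\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Con}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{hyp}{Hypothesis}[section]
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Sf}{\mathcal{S}}
\newcommand{\Bf}{\mathcal{B}}

\begin{document}

\title{Infinite-Slit Limits of Multiple SLE with Arbitrary Growth Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
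\maketitle

\begin{abstract}
We study the \emph{hull} generated by $N$ multiple SLE curves which start on the real line and grow towards infinity at prescribed rates $\lambda_1,\ldots,\lambda_N$, in the limit $N\to\infty$. The empirical measure of the starting points is assumed to converge weakly to a probability measure $\mu$. For equal rates the limit is governed by the complex Burgers equation. For unequal rates del Monaco, Hotta and Schlei{\ss}inger asked when the hulls converge, and proved tightness when $\lambda_k\le C/N$. We show that the hulls converge if and only if the measures $\sum_k\lambda_k\delta_{(k-1/2)/N}$ converge vaguely on $(0,1)$. No bound on the individual rates is needed. The limit is deterministic and does not depend on $\kappa$. It is a union of initial arcs of the level curves of the conjugate logarithmic potential of $\mu$, and the ends of these arcs are read off from the boundary of a \emph{comb domain}. Furthermore, we prove that the nonlocal Burgers equation derived by the same authors has exactly one solution for every initial measure, which they had left open.
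\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Multiple SLE with Prescribed Growth Rates}

The model we consider is the one in \cite{DHS}. It describes $N$ random curves which join $N$ points of $\R$ to infinity in the upper half plane $\Hp$, see \cite{BBK,Dub,KL}. Fix $\kappa\in[0,4]$. For each $N\ge2$ choose \emph{starting points} $x_1<\cdots<x_N$ and \emph{rates} $\lambda_1,\ldots,\lambda_N\ge0$ with $\sum_k\lambda_k\le1$. Both may depend on $N$. (In \cite{DHS} the rates are positive and sum to one.) The \emph{driving processes} solve
\begin{equation}\label{SDE}
dV_k=A_k(V)\,dt+\sqrt{\kappa\lambda_k}\,dB_k,\qquad
A_k(V):=\sum_{j\ne k}\frac{2(\lambda_j+\lambda_k)}{V_k-V_j},\qquad V_k(0)=x_k,
\end{equation}
where the $B_k$ are independent standard Brownian motions. They exist for all time and never collide, see Lemma \ref{lemExist}. The associated Loewner equation is
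\begin{equation}\label{Loewner}
\partial_tg_{N,t}(z)=\sum_{k=1}^N\frac{2\lambda_k}{g_{N,t}(z)-V_k(t)},\qquad g_{N,0}(z)=z\in\Hp .
\end{equation}
The \emph{hull} $K_{N,t}$ is the set of $z$ for which the solution has reached $\R$ by time $t$. Then $g_{N,t}$ maps $\Hp\setminus K_{N,t}$ conformally onto $\Hp$, and we denote its inverse by $f_{N,t}$. The hull consists of initial pieces of the curves, and $2\lambda_k$ is the speed at which the $k$th curve adds half plane capacity. Our arguments use only (\ref{SDE}) and (\ref{Loewner}).

\subsection{Asymptotic Assumptions and the Infinite-Slit Problem}

Give the $k$th curve the \emph{label} $b_k:=(k-\frac12)/N$, and let
\[
\mu_{N,t}:=\frac1N\sum_{k}\delta_{V_k(t)},\qquad
\alpha_{N,t}:=\sum_{k}\lambda_k\delta_{V_k(t)},\qquad
\ell_N:=\sum_{k}\lambda_k\delta_{b_k}.
\]
We will refer to the following two assumptions.

\begin{hyp}\label{hyp1}
The measures $\mu_{N,0}$ converge weakly to a probability measure $\mu$ on $\R$.
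\end{hyp}

\begin{hyp}\label{hyp2}
The measures $\ell_N$ converge vaguely on $(0,1)$ to a measure $\ell$. That is, $\int h\,d\ell_N\to\int h\,d\ell$ for all continuous $h$ with compact support in $(0,1)$.
\end{hyp}

\begin{rem}
The measure $\mu$ need not have any moments. The measure $\ell$ may be singular, may have atoms, and may have mass less than one even if every $\ell_N$ has mass one.
\end{rem}

The \emph{infinite-slit problem}, as posed in Section 2.3 of \cite{DHS}, asks under which conditions the domains $\Hp\setminus K_{N,t}$ converge in the kernel sense as $N\to\infty$. By Carath\'eodory's theorem, \cite[Theorem 1.8]{Pom}, this is the same as locally uniform convergence of $f_{N,t}$.

When $\lambda_k=1/N$ for all $k$, the system (\ref{SDE}) is a Dyson Brownian motion. The Cauchy transform of any limit of $\mu_{N,t}$ then solves the complex Burgers equation, which has only one solution, see \cite{RS,CL}. In this case convergence of the hulls was proved by del Monaco and Schlei{\ss}inger \cite{DS}. Explicit limits were computed in \cite{HK}, a rate of convergence was obtained in \cite{CLM}, and the radial version was treated in \cite{HS}.

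For unequal rates the strongest result that we know of is that of \cite{DHS}. There it is assumed that $\lambda_k\le C/N$, so that $L(b):=\ell((0,b])$ is Lipschitz. It is shown that the processes $\mu_{N,t}$ and $\alpha_{N,t}$ are tight, and that every limit point satisfies
\begin{equation}\label{PDE}
\frac{d}{dt}\int\varphi\,d\mu_t=2\iint\frac{\varphi'(u)-\varphi'(v)}{u-v}\,d\mu_t(u)\,d\alpha_t(v),
\qquad \alpha_t((-\infty,x])=L\big(\mu_t((-\infty,x])\big),
\end{equation}
for all $\varphi\in C_b^2(\R)$. In terms of Cauchy transforms this is a nonlocal Burgers equation, and it is not closed along characteristics unless $L(b)=b$. It is pointed out in \cite{DHS} that convergence would follow if (\ref{PDE}) were known to have a unique solution. It is also shown there that $\alpha_{N,t}$ need not be tight when the bound on the rates is dropped.

The aim of this paper is to solve the infinite-slit problem for all rates, and to prove the missing uniqueness theorem.

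\subsection{Introduction to the Geometry of the Limiting Hull}

It is convenient to describe measures by their quantile functions.

\begin{Def}
A \emph{profile} is a nondecreasing function $Q:(0,1)\to\R$, considered up to null sets. Its \emph{law} is the image of Lebesgue measure under $Q$. We let
\[
I_Q(b):=[Q(b-),Q(b+)].
\]
A vector $V$ with $V_1<\cdots<V_N$ is identified with the profile equal to $V_k$ on $(\frac{k-1}N,\frac kN)$. The profile of $\mu$ is denoted by $Q_0$, and $\Vert\cdot\Vert_p$ is the norm of $L^p(0,1)$.
\end{Def}

\begin{Def}\label{defComb}
Let $\langle x\rangle:=\sqrt{1+x^2}$. For a profile $Q$ with $Q-Q_0\in L^1$, let
\[
\Phi_Q(z):=\int_0^1\log\frac{z-Q(b)}{\langle Q_0(b)\rangle}\,db,\qquad
U_Q(z):=\int_0^1\log\frac{|z-Q(b)|}{\langle Q_0(b)\rangle}\,db,
\]
for $z\in\Hp$ and $z\in\Hp\cup\R$ respectively. The \emph{comb} of $Q$ is the set
\[
\Omega_Q:=\{s+i\pi(1-b):\ 0<b<1,\ s>a_Q(b)\},\qquad a_Q(b):=\max_{v\in I_Q(b)}U_Q(v)\in[-\infty,\infty).
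\]
\end{Def}

The function $\Phi_Q$ maps $\Hp$ conformally onto $\Omega_Q$, see Lemma \ref{lemComb}. In general it has no continuous extension to $\R$, and $a_Q$ is only upper semicontinuous. Write $\Phi_0:=\Phi_{Q_0}$. The level curves
\[
\Gamma_b:=\{z\in\Hp:\im\Phi_0(z)=\pi(1-b)\},\qquad 0<b<1,
\]
run from $\R$ to infinity, foliate $\Hp$, and depend only on $\mu$. Assuming Hypothesis \ref{hyp1}, we prove the following.

\begin{itemize}
\item Under Hypothesis \ref{hyp2}, $\mu_{N,t}$ converges in probability to the law $\mu_t$ of a profile $Q_t$ which depends only on $\mu$ and $\ell$. This is Theorem \ref{thmProfile}.
\item Under Hypothesis \ref{hyp2}, $f_{N,t}$ converges in probability to $f_t:=\Phi_0^{-1}\circ\Phi_{Q_t}$. The limiting hull is
\begin{equation}\label{Hull}
K_t=\bigcup_{0<b<1}\{z\in\Gamma_b:\ \re\Phi_0(z)\le a_{Q_t}(b)\}.
\end{equation}
This is Theorem \ref{thmHull}. By Proposition \ref{propDriving}, $K_t$ has half plane capacity $2t\,\ell((0,1))$.
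\item If the maps $f_{N,t}$ converge in distribution for every $t$, then Hypothesis \ref{hyp2} holds. It is therefore the exact condition asked for in \cite{DHS}. This is Theorem \ref{thmIff}.
\item Equation (\ref{PDE}) has exactly one solution for every initial measure and every continuous distribution function $L$ on $[0,1]$. This is Theorem \ref{thmUnique} and Corollary \ref{corDHS}.
\end{itemize}

Two observations are behind the convergence results. The first is that $\Phi_{V(t)}(g_{N,t}(z))$ is almost constant in $t$, whatever the rates are. The hull is thus determined by $\mu_{N,t}$, and the possible lack of tightness of $\alpha_{N,t}$ plays no role. The second is that, when $\mu$ and $\ell$ have compact support, $Q_t$ moves by steepest ascent in $L^2$ of
\[
\Sf(Q):=2\int a_Q(b)\,d\ell(b).
\]
This functional is linear in the boundary of the comb. To handle a singular $\ell$ we need regular profiles whose combs approximate a given comb from the inside, and these are provided by the Poisson kernel. General data are then reached by an $L^1$ estimate which comes from the conservation of $\sum_kV_k$ when $\kappa=0$.

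Several ingredients are borrowed. Comb maps are classical, see \cite{EY}. The almost conserved quantity is the main term of the martingale used to couple SLE with the Gaussian free field, see \cite{MS,KK}. Convexity of the logarithmic energy in quantile coordinates was used for equal rates in \cite{CFP}. Passing to the limit in an evolution variational inequality is a standard method, see \cite{AGS}, and \cite{BO} for singular particle systems. The uniqueness arguments use doubling of variables in the manner of \cite{Kru}. A comparison principle for the case of equal rates is given in \cite{BDLL}.

We consider kernel convergence only, and we do not study the individual curves. Two further questions are left unanswered.

\begin{Con}
Theorem \ref{thmUnique} remains true when $\ell$ has atoms, if the second equation in (\ref{PDE}) is replaced by (\ref{Labels}) below.
\end{Con}

\begin{Con}
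If $\ell$ has a smooth positive density, then $\partial K_t\cap\Hp$ is locally a smooth curve.
\end{Con}

\begin{ex}
Let $x_k=k/N$ and $\lambda_k=\frac1{2(N-1)}$ for $k<N$, and let $x_N=2$ and $\lambda_N=\frac12$. This is the example in \cite{DHS} for which $\alpha_{N,t}$ is not tight. Here $\mu$ is uniform on $[0,1]$, and $\ell$ is one half of Lebesgue measure. The hulls therefore converge, and the limit at time $t$ is the limiting hull for equal rates at time $t/2$. The last curve carries half of the capacity and leaves no trace in the limit.
\end{ex}

\section{Preliminaries}

\subsection{Profiles and the Boundary Behaviour of $\Phi_Q$}

For profiles, weak convergence of the laws, convergence almost everywhere and convergence in $L^1_{loc}(0,1)$ are equivalent. We write $Q^n\to Q$ for any of these. If $F$ is the distribution function of the law of $Q$, then
\begin{equation}\label{Graph}
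v\in I_Q(b)\iff F(v-)\le b\le F(v).
\end{equation}

\begin{Lem}\label{lemPoint}
Assume that $Q^n\to Q$ and $b^n\to b\in(0,1)$. Then the sequence $Q^n(b^n)$ is bounded, and its limit points lie in $I_Q(b)$.
\end{Lem}
\begin{proof}
Let $b'<b<b''$ be continuity points of $Q$. For large $n$ we have $Q^n(b')\le Q^n(b^n)\le Q^n(b'')$, and the outer terms tend to $Q(b')$ and $Q(b'')$. Now let $b',b''\to b$.
\end{proof}

The integrand defining $U_Q$ is at most $\log(1+|z|)+|Q-Q_0|$. By Fatou's lemma $U_Q$ is upper semicontinuous on $\Hp\cup\R$. Hence the maximum defining $a_Q$ is attained, and by Lemma \ref{lemPoint} $a_Q$ is upper semicontinuous. For $y>0$, let $Q^{(y)}$ be the profile of the convolution of the law of $Q$ with the Poisson kernel $y/(\pi(x^2+y^2))$. It is smooth and strictly increasing, and $Q^{(y)}\to Q$ as $y\to0$.

\begin{Lem}\label{lemComb}
The function $\Phi_Q$ maps $\Hp$ conformally onto $\Omega_Q$. In particular,
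\begin{equation}\label{Inside}
U_Q\big(Q^{(y)}(b)+iy\big)>a_Q(b)\qquad\text{for all }y>0\text{ and }0<b<1.
\end{equation}
\end{Lem}
\begin{proof}
We have $\im\Phi_Q(x+iy)=\pi(1-F^{(y)}(x))$, where $F^{(y)}$ is the inverse function of $Q^{(y)}$. Thus $0<\im\Phi_Q<\pi$, and the set where $\im\Phi_Q=\pi(1-b)$ is the curve $z(y):=Q^{(y)}(b)+iy$. It suffices to show that $U_Q(z(y))$ increases strictly from $a_Q(b)$ to $+\infty$.

Let $G:=\Phi_Q'$, so that $\im G<0$, and let $\theta(b'):=\arg(z(y)-Q(b'))$. The mean of $\theta$ over $(0,1)$ is $\pi(1-b)$. Since $G(z(y))z'(y)$ is real and $\im z'(y)=1$,
\[
\frac{d}{dy}U_Q(z(y))=\frac{|G|^2}{|\im G|}\ge|\im G|=\frac1y\int_0^1\sin^2\theta(b')\,db'>0.
\]
Moreover $|\theta(b')-\theta(b'')|\le|Q(b')-Q(b'')|/y$. Hence $\theta\to\pi(1-b)$ pointwise as $y\to\infty$, and so $U_Q(z(y))\to+\infty$. As $y\to0$, the limit points of $z(y)$ lie in $I_Q(b)$ by Lemma \ref{lemPoint}. Upper semicontinuity gives $\lim_{y\to0}U_Q(z(y))\le a_Q(b)$.

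For the reverse inequality, fix $y>0$ and $v\in I_Q(b)$, and let $\theta_0:=\arg(z(y)-v)$. Define $\psi(b'):=\theta_0-\theta(b')$ for $b'<b$, and $\psi(b'):=\theta_0-\theta(b')+\pi$ for $b'>b$. Since $Q\le v$ on $(0,b)$ and $Q\ge v$ on $(b,1)$, we have $0\le\psi\le\pi$. The mean of $\psi$ is $\theta_0$. By the law of sines,
\[
\frac{|v-Q(b')|}{|z(y)-Q(b')|}=\frac{\sin\psi(b')}{\sin\theta_0}.
\]
As $\log\sin$ is concave, Jensen's inequality gives $U_Q(v)\le U_Q(z(y))$.
\end{proof}

\subsection{Estimates for the Driving Processes}

We denote by $W=W^N$ the solution of (\ref{SDE}) with $\kappa=0$ and the same starting points and rates as $V$. Pairing the terms in $A_k$ gives, for any vector $P$,
\begin{equation}\label{Pair}
\frac1N\sum_kA_k(V)P_k=\frac2N\sum_{j<k}(\lambda_j+\lambda_k)\frac{P_k-P_j}{V_k-V_j},
\qquad\text{where}\qquad\frac1N\sum_{j<k}(\lambda_j+\lambda_k)\le1 .
\end{equation}
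Let $h:\R\to\R$ be nondecreasing, and let $V$ and $W$ be any two strictly increasing vectors. Then $h(V_k-W_k)-h(V_j-W_j)$ is zero or has the sign of $(V_k-V_j)-(W_k-W_j)$. Hence (\ref{Pair}) implies that
\begin{equation}\label{Mono}
\sum_k\big(A_k(V)-A_k(W)\big)\,h(V_k-W_k)\le0 .
\end{equation}

\begin{Lem}\label{lemApriori}
For all $s,t,T\ge0$, $\delta>0$ and $1\le m<N$,
\begin{gather}
\Vert W(t)-W(s)\Vert_2^2\le4|t-s|,\label{Holder}\\
\int_0^T\frac1N\sum_{j\le m<k}\frac{2(\lambda_j+\lambda_k)}{W_k-W_j}\,dt\le2\sqrt{\frac{T\min\{m,N-m\}}N},\label{Cross}\\
\mathbb{P}\Big[\sup_{t\le T}\Vert V(t)-W(t)\Vert_2\ge\delta\Big]\le\frac{\kappa T}{N\delta^2}.\label{Noise}
\end{gather}
\end{Lem}
\begin{proof}
If $P$ is an increasing vector, then (\ref{Pair}) gives
\begin{equation}\label{Dist}
\frac{d}{dt}\,\frac12\Vert W(t)-P\Vert_2^2=\frac2N\sum_{j<k}(\lambda_j+\lambda_k)\Big(1-\frac{P_k-P_j}{W_k-W_j}\Big)\le2.
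\end{equation}
Taking $P=W(s)$ proves (\ref{Holder}). The left hand side of (\ref{Cross}) equals both $\frac1N\sum_{k\le m}(x_k-W_k(T))$ and $\frac1N\sum_{k>m}(W_k(T)-x_k)$. So (\ref{Cross}) follows from (\ref{Holder}) and the Cauchy--Schwarz inequality. Finally, by It\^o's formula and (\ref{Mono}) with $h(x)=x$, the process $\Vert V(t)-W(t)\Vert_2^2+\kappa(T-t)/N$ is a nonnegative local supermartingale on $[0,T]$. The maximal inequality gives (\ref{Noise}).
\end{proof}

The next lemma says that the outermost curves have little influence on the others, however large their rates are.

\begin{Lem}\label{lemTrunc}
Let $W$ and $\widetilde W$ be solutions with $\kappa=0$ whose starting points and rates agree for $m<k\le N-m$. Then
\[
\frac1N\sum_{m<k\le N-m}|W_k(t)-\widetilde W_k(t)|\le8\sqrt{mt/N}.
\]
\end{Lem}
\begin{proof}
Call $k$ inner if $m<k\le N-m$. For inner $k$ write $A_k=A_k^{in}+r_k$, where $A_k^{in}$ is the sum over inner $j$. The operator $A^{in}$ is the same for both systems, and it satisfies (\ref{Mono}) with $h=\operatorname{sgn}$. Hence the left hand side is at most $\int_0^t\frac1N\sum_{k\text{ inner}}(|r_k|+|\widetilde r_k|)\,ds$. Now apply (\ref{Cross}) with $m$ and with $N-m$ to each of the two systems.
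\end{proof}

\section{The Limiting Profile}

In this section we prove that the driving processes have a deterministic limit. We first treat data which stay away from the endpoints, and then remove this restriction.

\subsection{Compactly Supported Data}

Throughout this subsection we assume Hypotheses \ref{hyp1} and \ref{hyp2}, that the starting points are uniformly bounded, and that all $\ell_N$ are carried by a fixed compact interval $J\subset(0,1)$. Only bounded profiles occur as arguments of $U$, $a$ and $\Sf$. We therefore omit the denominator $\langle Q_0\rangle$ in Definition \ref{defComb}, which changes $U_Q$ and $a_Q$ by a fixed constant. The discrete counterpart of $\Sf$ is
\[
\Sf_N(V):=\frac2N\sum_{j<k}(\lambda_j+\lambda_k)\log(V_k-V_j)=2\sum_k\lambda_ku_k(V),
\qquad u_k(V):=\frac1N\sum_{j\ne k}\log|V_k-V_j|.
\]

\begin{Lem}\label{lemUpper}
Let $V^N$ be uniformly bounded, strictly increasing vectors with $V^N\to Q$. Then $\limsup_N\Sf_N(V^N)\le\Sf(Q)$.
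\end{Lem}
\begin{proof}
Assume that $k=k_N$ satisfies $b_k\to b\in J$ and $V^N_k\to v$. Then $v\in I_Q(b)$ by Lemma \ref{lemPoint}. For $0<\delta<1$,
\[
u_k(V^N)\le\int_0^1\log\max\{|V^N_k-V^N(b')|,\delta\}\,db'-\frac{\log\delta}N
\longrightarrow\int_0^1\log\max\{|v-Q(b')|,\delta\}\,db'.
\]
Letting $\delta\to0$ and considering subsequences, we see that $\limsup u_k(V^N)\le a_Q(b)$ whenever $b_k\to b$. The numbers $u_k(V^N)$ are also uniformly bounded above. This proves the lemma if $\ell=0$. Otherwise the normalised measures $\ell_N$ are the laws of random variables which converge almost surely to a variable with law $\ell/\ell(J)$, and Fatou's lemma applies.
\end{proof}

\begin{Def}
A profile $P$ is \emph{regular} if it is bounded and continuous, and there is a $c>0$ such that $P(b')-P(b)\ge c(b'-b)$ for all $b<b'$. We then let $P^N:=(P(b_1),\ldots,P(b_N))$.
\end{Def}

\begin{Lem}\label{lemRegular}
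If $P$ is regular, then $\Sf_N(P^N)\to\Sf(P)$, and this limit is finite.
\end{Lem}
\begin{proof}
Here $a_P(b)=\int_0^1\log|P(b)-P(b')|\,db'$, and $u_k(P^N)$ is a Riemann sum for $a_P(b_k)$. In both expressions the labels within distance $\delta$ of the singularity contribute $O(\delta\log(1/\delta))$. Away from the singularity the integrand is bounded and uniformly continuous. Hence $a_P$ is continuous, and $u_k(P^N)-a_P(b_k)\to0$ uniformly in $k$.
\end{proof}

The following lemma is what allows $\ell$ to be singular. Smoothing $Q$ in the label variable would be adequate for a measure $\ell$ with bounded density, but the inequality (\ref{Inside}) holds at \emph{every} label.

\begin{Lem}\label{lemDense}
For every bounded profile $Q$ there are regular profiles $P_y$ such that $P_y\to Q$ in $L^2$ and $\liminf\Sf(P_y)\ge\Sf(Q)$ as $y\to0$.
\end{Lem}
\begin{proof}
Let $R:=\Vert Q\Vert_\infty+2$, and define
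\[
P_y(b):=\max\{-R,\min\{R,Q^{(y)}(b)\}\}+yb.
\]
This profile is regular, and $P_y\to Q$ boundedly. For small $y$ we have $|Q^{(y)}|\le R-1$ on $J$. Fix $b\in J$. If $|Q^{(y)}(b')|\le R$, then $|P_y(b)-P_y(b')|\ge|Q^{(y)}(b)-Q^{(y)}(b')|$. If $|Q^{(y)}(b')|>R$, then $|P_y(b)-P_y(b')|\ge1$. Therefore
\[
a_{P_y}(b)\ge\int_0^1\log|Q^{(y)}(b)-Q^{(y)}(b')|\,db'-\int_{\{|Q^{(y)}|>R\}}\log\big(|Q^{(y)}(b')|+R\big)\,db'.
\]
By the Poisson formula the first integral equals $U_Q(Q^{(y)}(b)+iy)$, which exceeds $a_Q(b)$ by (\ref{Inside}). The second integral is $O(y)$, since the law of $Q^{(y)}$ has density $O(y/x^2)$ for $|x|>R$. Thus $a_{P_y}\ge a_Q-O(y)$ uniformly on $J$.
\end{proof}

\begin{Prop}\label{propCompact}
Under the assumptions of this subsection, $W^N$ converges in $C([0,T];L^2)$ for every $T$. The limit depends only on $\mu$ and $\ell$.
\end{Prop}
\begin{proof}
We first show that $W^N$ is uniformly bounded on $[0,T]$. By (\ref{Holder}) and monotonicity there is an $R$, independent of $N$, which bounds all $|x_k|$ and all $|W_k(t)|$ with $b_k\in J$. For large $N$ we have $\lambda_N=0$, and so $\frac{d}{dt}W_N\le2/(W_N-R)$ whenever $W_N>R$. Hence $W_N\le R+2\sqrt T$, and similarly $W_1\ge-R-2\sqrt T$. By (\ref{Holder}) and the theorems of Helly and Arzel\`a--Ascoli, the sequence $W^N$ is relatively compact in $C([0,T];L^2)$.

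Pass to a subsequence converging to $(Q_t)$, and let $\sigma(t):=\limsup_N\Sf_N(W^N(t))$. This function is measurable and bounded above, and $\sigma(t)\le\Sf(Q_t)$ by Lemma \ref{lemUpper}. Let $P$ be regular. Using $1-q\le-\log q$ in (\ref{Dist}), we get
\[
\frac{d}{dt}\,\frac12\Vert W^N(t)-P^N\Vert_2^2\le\Sf_N(W^N(t))-\Sf_N(P^N).
\]
Fatou's lemma and Lemma \ref{lemRegular} give, for $s<t$,
\begin{equation}\label{EVI}
\frac12\Vert Q_t-P\Vert_2^2-\frac12\Vert Q_s-P\Vert_2^2\le\int_s^t\sigma(r)\,dr-(t-s)\Sf(P).
\end{equation}
In particular $\sigma$ is integrable. By Lemma \ref{lemDense}, (\ref{EVI}) holds for every bounded profile $P$.

Now let $(\widetilde Q_t)$ and $\widetilde\sigma$ be obtained in the same way from any other sequence of data which satisfies the assumptions of this subsection with the same $\mu$ and $\ell$. We may take $J$ to be common to both. Let $H(t,\tau):=\frac12\Vert Q_t-\widetilde Q_\tau\Vert_2^2$. Take $P=\widetilde Q_\tau$ in (\ref{EVI}), use $\Sf(\widetilde Q_\tau)\ge\widetilde\sigma(\tau)$, and then exchange the roles of the two limits. This gives
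\[
\partial_tH\le\sigma(t)-\widetilde\sigma(\tau),\qquad\partial_\tau H\le\widetilde\sigma(\tau)-\sigma(t),
\]
in the sense of distributions on $(0,T)^2$. Hence $(\partial_t+\partial_\tau)H\le0$. Since $H$ is continuous on $[0,T]^2$, it follows that $H(t,t)\le H(0,0)=0$.
\end{proof}

\begin{rem}
Since $\sigma(r)\le\Sf(Q_r)$, (\ref{EVI}) is the evolution variational inequality for the gradient flow of $-\Sf$. This is the precise meaning of steepest ascent in the introduction.
\end{rem}

\subsection{General Data}

\begin{Thm}\label{thmProfile}
Assume Hypotheses \ref{hyp1} and \ref{hyp2}. There are profiles $Q_t$, depending only on $\mu$ and $\ell$, such that $\Vert Q_t-Q_s\Vert_2^2\le4|t-s|$ and, for every $T$,
\begin{equation}\label{ProfileConv}
\sup_{t\le T}\big\Vert\big(V(t)-V(0)\big)-\big(Q_t-Q_0\big)\big\Vert_1\longrightarrow0
\end{equation}
in probability. In particular $\mu_{N,t}$ converges to the law $\mu_t$ of $Q_t$, uniformly for $t\le T$, in probability.
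\end{Thm}
\begin{proof}
By (\ref{Noise}) it is enough to consider $W^N$. Choose $\eps\in(0,\frac14)$ such that $\eps$ and $1-\eps$ are continuity points of $Q_0$ and are not atoms of $\ell$. This excludes only countably many values. Let $m$ be the number of labels $b_k<\eps$.

We modify the data of the $m$ outermost curves on each side. Their rates are set to zero. Their starting points are replaced by $x_{m+1}-i/N$ and $x_{N-m}+i/N$, for $1\le i\le m$. The modified data satisfy the assumptions of the previous subsection with $J=[\eps,1-\eps]$, and their limits are determined by $\mu$, $\ell$ and $\eps$. By Proposition \ref{propCompact} the modified solutions converge to profiles $Q_t^{[\eps]}$ which depend only on $\mu$, $\ell$ and $\eps$. Lemma \ref{lemTrunc} gives
\[
\limsup_{N\to\infty}\ \sup_{t\le T}\int_{2\eps}^{1-2\eps}\big|W^N(t)-Q_t^{[\eps]}\big|\,db\le8\sqrt{\eps T}.
\]
Since $\eps$ can be taken arbitrarily small, $W^N$ is a Cauchy sequence in $C([0,T];L^1(\delta,1-\delta))$ for every $\delta>0$. Its limit is $Q_t=\lim_{\eps\to0}Q_t^{[\eps]}$.

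The bound on $\Vert Q_t-Q_s\Vert_2$ follows from (\ref{Holder}) and Fatou's lemma. By these two bounds, the labels in $(0,\delta)\cup(1-\delta,1)$ contribute at most $4\sqrt{2\delta T}$ to (\ref{ProfileConv}). This completes the proof.
\end{proof}

\section{The Limiting Equation}

In this section we study (\ref{PDE}) without reference to the particle system. No regularity or moment condition is imposed on the solutions.

\subsection{Weak Pairs and Their Atoms}

\begin{Def}
A \emph{weak pair} on $[0,T]$ consists of a weakly continuous family of probability measures $\mu_t$ and a measurable family of measures $\alpha_t$ of mass at most one, such that for all $\varphi\in C_b^2(\R)$,
\[
\int\varphi\,d\mu_t-\int\varphi\,d\mu_0=\int_0^t\Bf_s(\varphi')\,ds,\qquad
\Bf_s(\theta):=2\iint\frac{\theta(u)-\theta(v)}{u-v}\,d\mu_s(u)\,d\alpha_s(v).
\]
On the diagonal the quotient is $\theta'(u)$. We write $F_t$ and $Q_t$ for the distribution function and the profile of $\mu_t$.
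\end{Def}

Let $\eta_\eps$ be the centred Gaussian density of variance $\eps^2$. Let $F_t^\eps:=F_t*\eta_\eps$, and let $Q_t^\eps$ be its inverse function. Testing with $\varphi(u)=\int_{-\infty}^{x-u}\eta_\eps$ shows that $t\mapsto F_t^\eps(x)$ is Lipschitz, with derivative
\[
\dot F_t^\eps(x)=-2\iint\frac{\eta_\eps(x-u)-\eta_\eps(x-v)}{u-v}\,d\mu_t(u)\,d\alpha_t(v).
\]
The norm of $\dot F_t^\eps$ in $L^1(\R)$ is at most $2\Vert\eta_\eps'\Vert_{L^1(\R)}$. By Fubini's theorem, for every bounded measurable $\theta$,
\begin{equation}\label{Dual}
-\int\theta(x)\dot F_t^\eps(x)\,dx=\Bf_t(\theta*\eta_\eps).
\end{equation}
Fix a convex function $\chi\in C^2(\R)$ which vanishes exactly on $(-\infty,0]$, and such that $\chi''$ is supported in $[0,3]$, is at most one, and has integral one. Then $\chi(d)\ge d-3$.

\begin{Lem}\label{lemDistance}
Let $(\mu_t,\alpha_t)$ and $(\widetilde\mu_t,\widetilde\alpha_t)$ be weak pairs with $\mu_0=\widetilde\mu_0$. Let
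\[
\theta_s(x):=\chi'\big(x-\widetilde Q^\eps_s(F_s^\eps(x))\big),\qquad
\widetilde\theta_s(x):=\chi'\big(Q^\eps_s(\widetilde F_s^\eps(x))-x\big).
\]
Then all difference quotients of $\theta_s$ and of $-\widetilde\theta_s$ are at most one, and
\begin{equation}\label{DistId}
\int_0^1\chi(Q_t^\eps-\widetilde Q_t^\eps)\,db=\int_0^t\Big(\Bf_s(\theta_s*\eta_\eps)-\widetilde\Bf_s(\widetilde\theta_s*\eta_\eps)\Big)ds .
\end{equation}
\end{Lem}
\begin{proof}
The first claim holds because $\widetilde Q^\eps_s\circ F_s^\eps$ and its inverse are increasing, and $0\le\chi''\le1$. Next, $\chi(d)=\int_0^\infty\chi''(c)(d-c)_+\,dc$. Computing the area of $\{(b,x):\widetilde Q^\eps_t(b)+c<x<Q^\eps_t(b)\}$ in two ways, we get
\[
\int_0^1\chi(Q_t^\eps-\widetilde Q_t^\eps)\,db=\int_0^\infty\chi''(c)\int_\R\big(\widetilde F_t^\eps(x-c)-F_t^\eps(x)\big)_+dx\,dc .
\]
The inner integrand vanishes at $t=0$ and is Lipschitz in $t$. Its derivative at almost every time $s$ is $\dot{\widetilde F}{}^\eps_s(x-c)-\dot F_s^\eps(x)$ times the indicator of $c<x-\widetilde Q_s^\eps(F_s^\eps(x))$. In terms of $x'=x-c$, this condition reads $c<Q_s^\eps(\widetilde F_s^\eps(x'))-x'$. Integrating in $c$ produces the factors $\theta_s(x)$ and $\widetilde\theta_s(x')$. Now use (\ref{Dual}).
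\end{proof}

\begin{Lem}\label{lemAtoms}
If $(\mu_t,\alpha_t)$ is a weak pair, then for almost every $t$ the measure $\alpha_t$ gives no mass to the atoms of $\mu_t$.
\end{Lem}
\begin{proof}
The constant family $(\mu_0,0)$ is a weak pair. Apply Lemma \ref{lemDistance} to this pair and the given one, in both orders. Convolution preserves an upper bound on difference quotients, so the right hand side of (\ref{DistId}) is at most $2t$. Hence
\[
\int_\R|F_T^\eps-F_0^\eps|\,dx=\Vert Q_T^\eps-Q_0^\eps\Vert_1\le4T+6.
\]
By (\ref{Dual}),
\[
\int_0^T\Bf_t\big((2F_t^\eps-1)*\eta_\eps\big)\,dt=\int_\R\big(F_T^\eps(1-F_T^\eps)-F_0^\eps(1-F_0^\eps)\big)dx\le4T+6 .
\]
The function $(2F_t^\eps-1)*\eta_\eps$ is increasing, and its derivative at $u$ is at least $\mu_t(\{u\})/(\sqrt\pi\,\eps)$. Keeping only the diagonal in $\Bf_t$, we obtain
\[
\int_0^T\int\mu_t(\{v\})^2\,d\alpha_t(v)\,dt\le\sqrt\pi\,\eps\,(2T+3).
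\]
Now let $\eps\to0$.
\end{proof}

\subsection{Uniqueness}

\begin{Thm}\label{thmUnique}
Let $L:[0,1]\to[0,1]$ be continuous and nondecreasing, with $L(0)=0$ and $L(1)=1$. Then two weakly continuous solutions of (\ref{PDE}) with the same initial measure coincide.
\end{Thm}
\begin{proof}
Let $\ell:=dL$, which has no atoms. A solution of (\ref{PDE}) is a weak pair in which $\alpha_s$ is the image of $\ell$ under $Q_s$. Consider two solutions, and fix a time $s$ at which the conclusion of Lemma \ref{lemAtoms} holds for both. We suppress $s$ from the notation. Let
\[
\vartheta(b):=\chi'\big(Q(b)-\widetilde Q(b)\big),\qquad\theta^\eps:=\theta*\eta_\eps,\qquad\widetilde\theta^\eps:=\widetilde\theta*\eta_\eps .
\]

We first find the limit of $\theta^\eps(Q(b))$. Let $Z$ be a standard Gaussian variable with distribution function $\mathcal N$. Then
\[
\theta^\eps(u)=\mathbb{E}\,\chi'\big(u+\eps Z-\widetilde Q^\eps(F^\eps(u+\eps Z))\big),
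\qquad F^\eps(u+\eps Z)\to F(u-)+\mu(\{u\})\,\mathcal N(Z)
\]
as $\eps\to0$. We apply Lemma \ref{lemPoint} to $\widetilde Q^\eps\to\widetilde Q$, and distinguish two cases.
\begin{itemize}
\item If $Q(b)$ is not an atom of $\mu$ and $\widetilde Q$ is continuous at $b$, then $\theta^\eps(Q(b))\to\vartheta(b)$. By the choice of $s$, and since $\ell$ has no atoms, $\ell$-almost every $b$ is of this kind.
\item If $u$ is an atom of $\mu$, then $\theta^\eps(u)$ tends to the mean of $\vartheta$ over the interval $\{Q=u\}$, because $\mathcal N(Z)$ is uniformly distributed.
\end{itemize}
Thus $\theta^\eps(Q(b))\to\overline\vartheta(b)$ for Lebesgue almost every $b$, where $\overline\vartheta$ is obtained from $\vartheta$ by averaging over each interval on which $Q$ is constant.

Write $\Delta h:=h(b)-h(b')$. Almost everywhere with respect to $db\,d\ell(b')$, the differences $\Delta Q$ and $\Delta\widetilde Q$ are nonzero and have the same sign. The difference quotients of $\theta^\eps$ are at most one, so Fatou's lemma gives
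\[
\limsup_{\eps\to0}\Bf(\theta^\eps)\le2\iint\frac{\overline\vartheta(b)-\vartheta(b')}{\Delta Q}\,db\,d\ell(b')=2\iint\frac{\Delta\vartheta}{\Delta Q}\,db\,d\ell(b').
\]
The equality holds because, for fixed $b'$, the denominator is constant on each interval over which we have averaged. Both integrands are at most one, so the integrals are well defined in $[-\infty,1]$. In the same way,
\[
\limsup_{\eps\to0}\big(-\widetilde\Bf(\widetilde\theta^\eps)\big)\le2\iint\frac{-\Delta\vartheta}{\Delta\widetilde Q}\,db\,d\ell(b').
\]
Since $\chi'$ is nondecreasing, $\Delta\vartheta\,(\Delta Q-\Delta\widetilde Q)\ge0$. Hence the sum of the two right hand sides is at most zero.

The integrand on the right of (\ref{DistId}) is at most $4$, and we have shown that its upper limit is at most zero for almost every $s$. Applying Fatou's lemma to both sides of (\ref{DistId}), we get $\int_0^1\chi(Q_t-\widetilde Q_t)\,db\le0$. Thus $Q_t\le\widetilde Q_t$, and by symmetry $Q_t=\widetilde Q_t$.
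\end{proof}

\section{The Limiting Hull}

In this section we pass from the driving processes to the Loewner maps. Hypothesis \ref{hyp1} is in force throughout.

\subsection{Sufficient Conditions for Convergence}

Let
\[
\Phi_{N,t}(z):=\frac1N\sum_k\log\frac{z-V_k(t)}{\langle x_k\rangle}.
\]

\begin{Lem}\label{lemInvariant}
Let $\im z\ge1+2\sqrt T$. Then $\im g_{N,t}(z)\ge1$ and $|g_{N,t}(z)-z|\le2T$ for $t\le T$, and
\[
\mathbb{E}\sup_{t\le T}\big|\Phi_{N,t}(g_{N,t}(z))-\Phi_{N,0}(z)\big|\le\frac{2T+2\sqrt{\kappa T}}N .
\]
\end{Lem}
\begin{proof}
Write $g=g_{N,t}(z)$. By (\ref{Loewner}), $\partial_t(\im g)^2\ge-4$ and $|\partial_tg|\le2/\im g$, which gives the first two claims. By (\ref{Pair}),
\[
\sum_k\frac{A_k(V)}{g-V_k}=\sum_{j<k}\frac{2(\lambda_j+\lambda_k)}{(g-V_j)(g-V_k)}
=\sum_k\frac{\partial_tg}{g-V_k}-\sum_k\frac{2\lambda_k}{(g-V_k)^2}.
\]
It\^o's formula therefore gives
\[
N\,d\big[\Phi_{N,t}(g)\big]=\Big(2-\frac\kappa2\Big)\sum_k\frac{\lambda_k}{(g-V_k)^2}\,dt-\sum_k\frac{\sqrt{\kappa\lambda_k}}{g-V_k}\,dB_k .
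\]
The drift has modulus at most $2$. The martingale has second moment at most $\kappa T$ at time $T$, and Doob's inequality completes the proof.
\end{proof}

\begin{Thm}\label{thmHull}
Assume Hypotheses \ref{hyp1} and \ref{hyp2}, and let $Q_t$ be as in Theorem \ref{thmProfile}. Then $\Omega_{Q_t}\subset\Omega_{Q_0}$, and
\[
f_{N,t}(w)\longrightarrow f_t(w):=\Phi_0^{-1}\big(\Phi_{Q_t}(w)\big)
\]
in probability, uniformly for $(t,w)$ in compact subsets of $[0,\infty)\times\Hp$. Consequently $\Hp\setminus K_{N,t}$ converges in probability, in the kernel sense, to $\Hp\setminus K_t$, where $K_t$ is given by (\ref{Hull}).
\end{Thm}
\begin{proof}
Fix $T$ and realise all the systems on one probability space. Fix also a countably infinite bounded set $E\subset\{\im z\ge1+2\sqrt T\}$. Every subsequence has a further subsequence along which, almost surely, (\ref{ProfileConv}) holds and the supremum in Lemma \ref{lemInvariant} tends to zero for all $z\in E$. We fix such a subsequence and such an outcome. It suffices to prove the convergence in this situation.

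The function $\log((z-x-d)/\langle x\rangle)$ is continuous in $x$ and Lipschitz in $d$ with constant $1/\im z$. At $d=0$ it is bounded uniformly in $x$, for $z$ in a compact subset of $\Hp$. Hence (\ref{ProfileConv}) and dominated convergence imply that $\Phi_{N,t}\to\Phi_{Q_t}$ locally uniformly in $\Hp$, for every $t\le T$.

Running (\ref{Loewner}) backwards in time gives
\begin{equation}\label{Back}
\im f_{N,t}(w)\ge\im w,\qquad|f_{N,t}(w)-w|\le\frac{2t}{\im w},\qquad
\partial_tf_{N,t}(w)=-f_{N,t}'(w)\int\frac{2\,d\alpha_{N,t}(v)}{w-v}.
\end{equation}
So the functions $f_{N,t}(w)$ are bounded and equicontinuous on compact subsets of $[0,T]\times\Hp$. Let $\hat f_t:\Hp\to\Hp$ be a subsequential limit, and fix $t$. For $z\in E$, let $w_z$ be a limit point of $g_{N,t}(z)$ along this subsequence. Then $\hat f_t(w_z)=z$ and $\Phi_{Q_t}(w_z)=\Phi_0(z)$. The points $w_z$ are distinct and lie in a compact subset of $\Hp$. By the identity theorem, $\Phi_{Q_t}=\Phi_0\circ\hat f_t$ on $\Hp$.

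By Lemma \ref{lemComb}, $\Omega_{Q_t}\subset\Omega_{Q_0}$ and $\hat f_t=f_t$. Finally $f_t(\Hp)=\Phi_0^{-1}(\Omega_{Q_t})$, and the complement of this set in $\Hp$ is (\ref{Hull}).
\end{proof}

\subsection{The Driving Measure and Necessary Conditions for Convergence}

We now show that $\ell$ can be recovered from the limit.

\begin{Prop}\label{propDriving}
Assume Hypotheses \ref{hyp1} and \ref{hyp2}. There are measures $\alpha_t$ such that $(\mu_t,\alpha_t)$ is a weak pair and, for almost every $t$,
\begin{gather}
\partial_tf_t(w)=-f_t'(w)\int\frac{2\,d\alpha_t(v)}{w-v},\label{LimLoewner}\\
\ell\ \text{ is the image of }\alpha_t\text{ under }F_t.\label{Labels}
\end{gather}
In particular the half plane capacity $\lim_{y\to\infty}y\im(f_t(iy)-iy)$ of $K_t$ equals $2t\,\ell((0,1))$.
\end{Prop}
\begin{proof}
The limit does not depend on $\kappa$, so we take $\kappa=0$. Consider the measures $dt\sum_k\lambda_k\delta_{(b_k,W_k(t))}$ on the compact space $[0,T]\times[0,1]\times[-\infty,\infty]$. Along a subsequence they converge weakly to a measure $dt\,\pi_t(db,dv)$. For almost every $t$, the $b$-marginal of $\pi_t$ agrees with $\ell$ on $(0,1)$. Let $\alpha_t$ be the restriction to $\R$ of the $v$-marginal.

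For $\varphi\in C_b^2(\R)$, (\ref{Pair}) gives
\[
\frac{d}{dt}\int\varphi\,d\mu_{N,t}=2\iint\frac{\varphi'(u)-\varphi'(v)}{u-v}\,d\mu_{N,t}(u)\,d\alpha_{N,t}(v)+O(1/N).
\]
The kernel is bounded and continuous on $\R\times[-\infty,\infty]$, with value zero at $v=\pm\infty$. Its integral against $\mu_{N,t}$ therefore converges uniformly in $(t,v)$. Integrating in time and letting $N\to\infty$ shows that $(\mu_t,\alpha_t)$ is a weak pair. In the same way the last equation in (\ref{Back}) gives (\ref{LimLoewner}). This equation determines $\alpha_t$ for almost every $t$, so $\alpha_t$ does not depend on $T$ or on the subsequence.

Next we show that $\pi_t(\{0,1\}\times\R)=0$ for almost every $t$. Fix $R>0$ and $0<\delta<\frac13$, and let $m$ be the number of labels less than $\delta$. For large $N$ at least $N/4$ labels lie in $[\frac13,\frac23]$. The corresponding $|W_k(t)|$ are bounded by a constant $R'$ for $t\le T$. Keeping only these $k$ in (\ref{Cross}), we get
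\[
\int_0^T\sum_{j\le m}\lambda_j1_{\{|W_j(t)|<R\}}\,dt\le4(R+R')\sqrt{mT/N}.
\]
Hence the relatively open set $\{b<\delta,\ |v|<R\}$ has limiting measure at most $4(R+R')\sqrt{\delta T}$. Let $\delta\to0$ and then $R\to\infty$. The endpoint $b=1$ is treated in the same way.

By Lemma \ref{lemPoint}, the part of $\pi_t$ over $0<b<1$ is carried by $\{v\in I_{Q_t}(b)\}$. Thus the restriction of $\pi_t$ to $(0,1)\times\R$ has marginals $\ell$ and $\alpha_t$. By Lemma \ref{lemAtoms} and (\ref{Graph}), it is carried by $\{b=F_t(v)\}$ for almost every $t$. This proves (\ref{Labels}).

In particular $\alpha_t(\R)=\ell((0,1))$. By (\ref{Back}) and Cauchy's estimate, $f_s'(iy)\to1$ as $y\to\infty$, uniformly for $s\le t$. Integrating (\ref{LimLoewner}) in time now gives the capacity.
\end{proof}

\begin{Thm}\label{thmIff}
Assume Hypothesis \ref{hyp1}. The maps $f_{N,t}$ converge in distribution, with respect to locally uniform convergence, for every $t>0$ if and only if the measures $\ell_N$ converge vaguely on $(0,1)$. Different limits $\ell$ give different families $(f_t)_{t\ge0}$.
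\end{Thm}
\begin{proof}
Sufficiency is Theorem \ref{thmHull}. For fixed $\mu$, the family $(f_t)$ determines $\Phi_{Q_t}=\Phi_0\circ f_t$, and hence $F_t$. It also determines $\alpha_t$ for almost every $t$, by (\ref{LimLoewner}). By (\ref{Labels}) it therefore determines $\ell$.

Now assume that $f_{N,t}$ converges in distribution for every $t$. The measures of mass at most one on $(0,1)$ form a vaguely compact metrisable set. Apply Theorem \ref{thmHull} along subsequences, which is allowed since no proof above uses consecutive values of $N$. All vague limit points of $\ell_N$ then give the same family $(f_t)$. Hence there is only one limit point.
\end{proof}

We end this section with the situation considered in \cite{DHS}, where $\ell$ is a probability measure with bounded density.

\begin{Cor}\label{corDHS}
Let $\mu$ be any probability measure on $\R$, and let $L$ be as in Theorem \ref{thmUnique}. Then (\ref{PDE}) has exactly one solution $(\mu_t,\alpha_t)$ with $\mu_0=\mu$. If Hypotheses \ref{hyp1} and \ref{hyp2} hold with $\ell=dL$, then $\mu_{N,t}\to\mu_t$ and $\alpha_{N,t}\to\alpha_t$ in probability, uniformly on bounded time intervals.
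\end{Cor}
\begin{proof}
Data satisfying the two hypotheses always exist. For such data, $I_{Q_t}(b)$ is a single point for $\ell$-almost every $b$, because $\ell$ has no atoms. By the proof of Proposition \ref{propDriving}, we may take $\alpha_t$ to be the image of $\ell$ under $Q_t$. Hence $(\mu_t,\alpha_t)$ solves (\ref{PDE}), and it is the only solution by Theorem \ref{thmUnique}.

The convergence of $\mu_{N,t}$ is Theorem \ref{thmProfile}. Along any subsequence for which (\ref{ProfileConv}) holds almost surely, we have $V(t_N)\to Q_t$ whenever $t_N\to t$. Since $\ell$ has mass one, $\ell_N\to\ell$ weakly. Lemma \ref{lemPoint} and the continuous mapping theorem then give $\alpha_{N,t_N}\to\alpha_t$. This is uniform convergence on bounded time intervals.
\end{proof}

\section{Appendix}

\subsection{Additional Results}

The following is well known for positive rates. We include a proof because we also use vanishing rates.

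\begin{Lem}\label{lemExist}
The system (\ref{SDE}) has a unique strong solution for all $t\ge0$, and $V_1(t)<\cdots<V_N(t)$ for all $t$ almost surely.
\end{Lem}
\begin{proof}
The coefficients are smooth in the open chamber $\{V_1<\cdots<V_N\}$, so a unique solution exists until it leaves every compact subset of the chamber. Let $S_k:=\sum_{j\ne k}(V_k-V_j)^{-1}$ and $T_k:=\sum_{j\ne k}(V_k-V_j)^{-2}$. The identity $\frac1{p(p-q)}+\frac1{q(q-p)}=-\frac1{pq}$ gives
\[
\sum_{k\ne j}\frac{S_k}{V_k-V_j}=\frac32T_j-\frac12S_j^2 .
\]
Hence the drift of $\mathcal V:=\sum_{j<k}\log(V_k-V_j)$ is
\[
\sum_kS_kA_k(V)-\frac\kappa2\sum_k\lambda_kT_k=\sum_k\lambda_k\Big(S_k^2+\Big(3-\frac\kappa2\Big)T_k\Big)\ge0 .
\]
By (\ref{Pair}), $\sum_kV_k^2$ has constant drift. The function $2N\sum_kV_k^2-\mathcal V$ is bounded below and has compact sublevel sets in the chamber, and its drift is bounded above. By optional stopping, the solution does not leave all compact sets in finite time.
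\end{proof}

\subsection{Examples}

In this subsection we make the limit more explicit in two cases. Write $\Phi_t:=\Phi_{Q_t}$, and let $G_t:=\Phi_t'$ be the Cauchy transform of $\mu_t$. Since $\Phi_t=\Phi_0\circ f_t$, equation (\ref{LimLoewner}) becomes
\begin{equation}\label{PhiEq}
\partial_t\Phi_t(w)=-2\,G_t(w)\int\frac{d\alpha_t(v)}{w-v}.
\end{equation}

\begin{ex}
Let $\ell$ be Lebesgue measure. This covers equal rates, but also, for instance, rates which alternate between $0$ and $2/N$. Then $\alpha_t=\mu_t$, and (\ref{PhiEq}) reads $\partial_t\Phi_t=-2G_t^2$. Integrating along the characteristics $w=\omega+4tG_0(\omega)$ gives, for $\im\omega$ large,
\[
\Phi_0\big(f_t(\omega+4tG_0(\omega))\big)=\Phi_0(\omega)+2tG_0(\omega)^2 .
\]
For $\mu=\delta_0$ this is $f_t(\omega+4t/\omega)=\omega e^{2t/\omega^2}$, which is the solution of \cite{HK} in parametric form.
\end{ex}

\begin{ex}
Let $\mu=\delta_0$, and let $\ell$ be arbitrary. Then $\Phi_0(z)=\log z$, and $\Gamma_b$ is the ray with argument $\pi(1-b)$. Equations (\ref{SDE}) and (\ref{Loewner}) are invariant under Brownian scaling, and the limit depends only on $\mu$ and $\ell$. Hence $K_t=\sqrt t\,K_1$, and by (\ref{Hull}) this hull is star-shaped with respect to the origin. By Theorem \ref{thmIff}, different measures $\ell$ give different hulls $K_1$. Inserting $\Phi_t(w)=\Phi_1(w/\sqrt t)+\frac12\log t$ in (\ref{PhiEq}), we find that
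\[
\frac1{G_t(w)}=w-4t\int\frac{d\alpha_t(v)}{w-v}
\]
for almost every $t$. When $\alpha_t=\mu_t$ this is the equation of the semicircle law of variance $4t$.
\end{ex}

\end{document}
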